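\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Hh}{\mathbb{H}}
\newcommand{\Lum}{{\mathcal{L}_1}}
\newcommand{\Ldois}{{\mathcal{L}_2}}
\newcommand{\QQ}{{\mathcal{Q}}}
\newcommand{\SSS}{{\mathcal{S}}}
\newcommand{\la}{{\langle}}
\newcommand{\ra}{{\rangle}}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title[Ground states of the fourth-order NLS equation]{The fourth-order dispersive nonlinear Schr\"odinger equation: uniqueness and orbital stability of ground states at every frequency}
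\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the equation $iu_t+u_{xx}-u_{xxxx}+|u|^{2p}u=0$ on the line. For every $p>0$ and every positive frequency, the ground state is shown to be unique up to symmetries, even and nondegenerate, including when its tails oscillate. The ground states are orbitally stable at all frequencies if and only if $p\leq2$. In particular, this holds for the cubic equation. The proof rests on a factorization of the linearized operator on a half-line and uses no numerical computation.
\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the fourth-order Schr\"odinger equation
\begin{equation}\label{nls}
iu_t+\beta u_{xx}-u_{xxxx}+|u|^{2p}u=0,\qquad x,t\in\R,
\end{equation}
where $u$ is complex-valued, $p>0$ and $\beta\geq0$. The mixed-dispersion case $\beta=1$, to which every $\beta>0$ reduces by scaling, was proposed by Karpman and Shagalov to describe the effect of higher-order dispersion on self-focusing (see \cite{ks} and references therein). The case $\beta=0$ is the biharmonic Schr\"odinger equation.

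A standing wave $u=e^{i\alpha t}\phi(x)$ with frequency $\alpha>0$ solves \eqref{nls} when
\begin{equation}\label{soleq}
\phi''''-\beta\phi''+\alpha\phi-|\phi|^{2p}\phi=0.
\end{equation}
A \emph{ground state} is a complex-valued solution of least action among the nontrivial $H^2$ solutions of \eqref{soleq}. If $\beta^2<4\alpha$, the characteristic roots of the linear part are not real, the tails oscillate, and the maximum principle is lost.

For $\beta=p=1$ and $\alpha=4/25$, equation \eqref{soleq} has the solution
\begin{equation}\label{solitary}
\phi(x)=\sqrt{3/10}\,\sech^2\big(x/\sqrt{20}\big).
\end{equation}
Natali and Pastor \cite{np} proved that this wave is orbitally stable. Their proof needs two facts about the linearized operator $\Lum$ (see \eqref{L12}): its kernel is spanned by $\phi'$, and
\begin{equation}\label{slope}
I:=(\Lum^{-1}\phi,\phi)_{L^2}<0.
\end{equation}
Both come from Albert's total positivity theory \cite{al}, and the second involves the numerical evaluation of a series.

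Several extensions are known. For $\beta^2\geq4\alpha$, uniqueness of the profile goes back to Amick and Toland \cite{at}. Bonheure, Casteras, Moreira dos Santos and Nascimento \cite{bcsn} proved nondegeneracy in that range, following \cite{bct}, and obtained stability \emph{assuming} \eqref{slope}. They also proved stability of the set of energy minimizers with fixed mass (see \cite{ps} for spectral stability), and conjectured that \eqref{slope} holds whenever $p<4$. For small fourth-order dispersion there are perturbative uniqueness results \cite{bcsn,chs}. For the generalized Kawahara equation, which leads to a profile equation of the same form, Kabakouala and Molinet \cite{km} proved stability at small speeds and, with a numerical sign check, near the explicit waves. When $p$ is an integer, ground states are real and even up to symmetries \cite{ls}. Their uniqueness and nondegeneracy for $\beta=0$ are listed as open in \cite{bl}. Numerical studies \cite{ks,bmn,kprs} indicate stability for small $p$ and the appearance of an unstable branch for larger $p$.

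Our purpose is to treat all frequencies. We prove the following.
\begin{itemize}
\item For all $p>0$, $\alpha>0$ and $\beta\geq0$, the ground state $\phi_\alpha$ is unique up to phase and translation, real, even and nondegenerate (Theorems \ref{uniq} and \ref{spec}).
\item In the same range (Theorem \ref{massteo}),
\begin{equation}\label{massineq}
\alpha\frac{d}{d\alpha}\|\phi_\alpha\|_{L^2}^2>\Big(\frac1p-\frac12\Big)\|\phi_\alpha\|_{L^2}^2 .
\end{equation}
For the second-order Schr\"odinger equation the two sides are equal.
\item For $\beta=1$ and $0<p\leq2$, the ground state is orbitally stable for \emph{every} $\alpha>0$. The range of $p$ is optimal. For $2<p<4$ the wave is unstable at small frequencies and stable at large ones, and for $p\geq4$ it is always unstable (Theorem \ref{stateo}).
\end{itemize}
Thus, in dimension one, the conjecture of \cite{bcsn} holds at all frequencies exactly when $p\leq2$. For $2<p<4$ we do not prove that the stability changes only once.

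The strategy is as follows. We minimize the action on a half-line, with prescribed height at the origin. Cut-and-paste arguments, in the spirit of the clipping method of Kalies and VanderVorst \cite{kv}, show that along a minimizer the potential of the linearized equation changes sign exactly once. On each side of that point we use sign properties of fourth-order equations, of the kind found in Leighton and Nehari \cite{ln} and in \cite{at}. They give uniqueness, and they give a Jacobi-type factorization of $\Lum$ into second-order operators on the half-line. The factorization yields the spectral properties. It also yields an explicit upper bound for $I$, which is the main step. Stability then follows with the Lyapunov function of \cite{st,np}, and instability from \cite{gss}.

Section \ref{not} contains the notation and the two sign lemmas. The ground state is identified in Section \ref{gssec}, and the linearized operator is studied in Section \ref{specsec}. In Section \ref{stasec} we estimate $I$ and prove the stability theorem.

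\section{Notation and Preliminaries}\label{not}

We write $H^s$ for the Sobolev space of real-valued functions on $\R$, and $\Hh^s$ for its complex counterpart, regarded as a real Hilbert space. The energy, the mass and the action are
$$
E(u)=\frac12\int_\R\Big(|u_{xx}|^2+\beta|u_x|^2-\frac{|u|^{2p+2}}{p+1}\Big)dx,\quad
F(u)=\frac12\int_\R|u|^2dx,\quad G=E+\alpha F.
$$
They are of class $C^2$ on $\Hh^2$. At a real solution $\phi$ of \eqref{soleq}, the Hessian $G''(\phi)$ acts on real and imaginary parts as $\mathcal L={\rm diag}(\Lum,\Ldois)$, where
\begin{equation}\label{L12}
\Lum=\partial_x^4-\beta\partial_x^2+\alpha-(2p+1)|\phi|^{2p},\qquad \Ldois=\Lum+2p|\phi|^{2p}.
\end{equation}
The associated quadratic forms on $H^2$ are denoted by $\la\mathcal L_j\,\cdot,\cdot\ra$.

\subsection{Normalization}
The change of variables $u\mapsto\alpha^{-1/(2p)}u(\alpha^{-1/4}x,t/\alpha)$ replaces $(\alpha,\beta)$ by $(1,\beta/\sqrt\alpha)$. \emph{Unless otherwise stated, we therefore take $\alpha=1$ and $\beta\geq0$.} For real functions, \eqref{soleq} becomes
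\begin{equation}\label{ode}
u''''-\beta u''+W'(u)=0,\qquad W(s)=\frac{s^2}{2}-\frac{|s|^{2p+2}}{2p+2}.
\end{equation}
Set $s_0=(2p+1)^{-1/(2p)}$ and $s_*=(p+1)^{1/(2p)}$, so that $s_0<1<s_*<\sqrt e$. Then $W>0$ for $0<|s|<s_*$, $W(s_*)=0$ and $\max W=W(1)$. On $(0,\infty)$, the function $W'$ is concave and has the sign of $1-s$. Moreover, $W''\leq1$, and $W''$ has the sign of $s_0-|s|$. We shall also need
\begin{equation}\label{ratio}
W(s_0)\geq3e^{-2}W(1).
\end{equation}
Indeed, let $\nu=2p+1$ and $t=\nu^{-1/2}\in(0,1)$. Since $\log\nu\leq(\nu-1)t$,
$$
W(s_0)/W(1)=\nu^{-2/(\nu-1)}(1+2/\nu)\geq e^{-2t}(1+2t^2),
$$
and the last expression decreases in $t$.

A real solution $u\in H^4(0,\infty)$ of \eqref{ode} satisfies
\begin{equation}\label{first}
u'u'''-\tfrac12(u'')^2-\tfrac\beta2(u')^2+W(u)=0.
\end{equation}
If $u'(0)=0$, then $u'u'''=0$ at a maximum point of $|u''|$. Hence
\begin{equation}\label{bound}
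(u'')^2\leq2W(1)\quad\mbox{on }[0,\infty).
\end{equation}

\subsection{Sign properties of the linear equation}
Let $q$ be bounded and continuous, and consider real solutions of
\begin{equation}\label{lin}
w''''-\beta w''+qw=0.
\end{equation}

\begin{lemma}\label{outer}
Let $q\geq0$ on $[x_0,\infty)$ and let $w\in H^4(x_0,\infty)$ be a nontrivial solution of \eqref{lin}.
\begin{itemize}
\item[(i)] We have $w(w'''-\beta w')-w'w''>0$ on $[x_0,\infty)$. In particular, $w$ and $w'$ have no common zero there.
\item[(ii)] If $w(x_0)=0$ and $w'(x_0)<0$, then $w''(x_0)>0$ and $(w'''-\beta w')(x_0)<0$.
\end{itemize}
\end{lemma}
\begin{proof}
The value at $x$ of the expression in (i) is $\int_x^\infty\big((w'')^2+\beta(w')^2+qw^2\big)$. This gives (i) and the first inequality in (ii). Let $y$ be the first zero of $w'$ after $x_0$. Then $w<0$ on $(x_0,y]$, so $(w'''-\beta w')(y)<0$ by (i). Since $(w'''-\beta w')'=-qw\geq0$ on $[x_0,y]$, the second inequality follows.
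\end{proof}

We say that $w$ is of \emph{type $+$} at $x$ if $w^{(j)}(x)\geq0$ for $0\leq j\leq3$. It is of \emph{type $-$} at $x$ if $(-1)^jw^{(j)}(x)\geq0$ for $0\leq j\leq3$.

\begin{lemma}\label{inner}
Let $q\leq0$ on $[x_0,x_1]$ and let $w$ solve \eqref{lin}. If $w$ is of type $+$ at $x_0$, then it is of type $+$ on $[x_0,x_1]$. If it is of type $-$ at $x_1$, then it is of type $-$ on $[x_0,x_1]$.
\end{lemma}
\begin{proof}
The first-order linear system for $(w,w',w'',w''')$ has nonnegative coefficients, so it preserves nonnegativity. The second statement follows by reflection.
\end{proof}

\subsection{Local well-posedness}
\begin{theorem}\label{localteo}
For each $u_0\in\Hh^2$, equation \eqref{nls} has a unique maximal solution $u\in C([0,t^*);\Hh^2)$ with $u(0)=u_0$. It conserves $E$ and $F$, and $\|u(t)\|_{\Hh^2}\to\infty$ as $t\to t^*$ if $t^*<\infty$.
\end{theorem}
\begin{proof}
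See Proposition 4.1 in \cite{pa}.
\end{proof}

\section{Existence and uniqueness of the ground state}\label{gssec}

\begin{definition}
A \emph{hump} is a real solution $u\in H^4(0,\infty)$ of \eqref{ode} with $u'(0)=0$ and $u''(0)<0$, for which there is $x_1>0$ such that
$$
u'<0\ \mbox{ on }(0,x_1],\qquad u(x_1)=s_0,\qquad |u|<s_0\ \mbox{ on }(x_1,\infty).
$$
\end{definition}

\subsection{A minimization problem on the half-line}
For $1\leq m<s_*$ we minimize
$$
J(u)=\int_0^\infty\Big(\tfrac12|u''|^2+\tfrac\beta2|u'|^2+W(|u|)\Big)dx
$$
over the set
$$
\mathcal A_m=\{u\in H^2((0,\infty);\mathbb C);\ u(0)=m,\ \re u'(0)=0,\ |u|\leq m\}.
$$
On $[0,m]$ we have $W(s)\geq cs^2$ for some $c>0$. Thus $J$ is coercive on $\mathcal A_m$, and a minimizer exists by weak compactness and Fatou's lemma.

\begin{lemma}\label{real}
Every minimizer $u$ is real, belongs to $H^4(0,\infty)$, solves \eqref{ode}, and satisfies $|u|<m$ on $(0,\infty)$.
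\end{lemma}
\begin{proof}
If $|u(x_0)|=m$ with $x_0>0$, then $e^{i\theta}u(x_0+\cdot)$ belongs to $\mathcal A_m$ for some $\theta$ and has smaller action. Hence $|u|<m$ on $(0,\infty)$. It follows that $u$ solves \eqref{soleq} there, and so lies in $H^4$.

Let $\zeta$ be real, smooth and compactly supported, with $\zeta(0)=0$ and $\zeta'(0)=1$. Then $e^{i\varepsilon\zeta}u\in\mathcal A_m$, and
$$
0=\frac{d}{d\varepsilon}J(e^{i\varepsilon\zeta}u)\Big|_{\varepsilon=0}=-m\im u''(0).
$$
Thus $w=\im u$ satisfies $w(0)=w''(0)=0$ and solves \eqref{lin} with $q=1-|u|^{2p}$. By strict convexity, $|u|^{2p+2}-|\re u|^{2p+2}<(p+1)|u|^{2p}w^2$ wherever $w\neq0$. If $w\not\equiv0$, it follows that
$$
J(u)-J(\re u)>\frac12\int_0^\infty\big((w'')^2+\beta(w')^2+qw^2\big)dx=0.
$$
This is impossible, because $\re u\in\mathcal A_m$.
\end{proof}

\begin{lemma}\label{shape}
Every minimizer $u$ is a hump.
\end{lemma}
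\begin{proof}
By \eqref{first} and $u\leq m$, we have $u''(0)=-\sqrt{2W(m)}<0$. If $u'$ has no positive zero, we are done. Otherwise, let $y$ be the first one and set $n=-u(y)$. It suffices to prove that $0<n<s_0$ and that $|u|\leq n$ on $[y,\infty)$.

By uniqueness for the ODE, $u$ does not vanish identically on any interval, so every interval carries positive action. Consequently,
\begin{equation}\label{clip}
(u,u')(x'')\neq\pm(u,u')(x')\quad\mbox{whenever }0\leq x'<x'',
\end{equation}
since otherwise we could remove $[x',x'']$ and glue the two remaining pieces. Also $n\neq0$, since otherwise we could replace $u$ by $0$ on $[y,\infty)$. Thus $u''(y)=\sqrt{2W(n)}>0$. On $[0,y]$ write $u'=-g(u)$, where $g$ is continuous on $[-n,m]$, positive in the interior and zero at the endpoints.

\smallskip
\noindent{\bf Step 1.} \emph{We have $n>0$ and $|u|\leq n$ on $[y,\infty)$.}

Let $w=\pm u$. Suppose that $w>-n$ and $w'+g(w)>0$ at some point $x'\geq y$. We claim that $w>-n$ on $[x',\infty)$. If not, then $w'+g(w)\leq0$ at the first later point where $w=-n$. So $w'=-g(w)$ at some point beyond $y$, which contradicts \eqref{clip}.

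Apply the claim to $w=u$ with $x'$ slightly larger than $y$. We get $u>-n$ on $(y,\infty)$, and hence $n>0$, because $u\to0$ at infinity. Next apply it to $w=-u$ with $x'=y$. We get $u<n$ on $[y,\infty)$.

\smallskip
\noindent{\bf Step 2.} \emph{We have $n<1$.}

Suppose $1\leq n<m$. The function $g(s)-g(s-2n)$ is positive at $s=n$ and negative at $s=m$, so it vanishes at some $\ell\in(n,m)$. Choose $x'<x''$ in $(0,y)$ with $u(x')=\ell$ and $u(x'')=\ell-2n$. The three pieces
$$
u\ \mbox{ on }[0,x'],\qquad u+2n\ \mbox{ on }[x'',y],\qquad -u\ \mbox{ on }[y,\infty)
$$
join to form an element of $\mathcal A_m$. On $[x'',y]$ we have $u=-n+s$ with $0\leq s<s_*-1<n$. For such $s$, concavity gives $W'(n+s)+W'(n-s)\leq2W'(n)\leq0$, whence $W(n+s)\leq W(n-s)$. So the action of the second piece has not increased, and $[x',x'']$ has been removed. This contradicts minimality.

\smallskip
\noindent{\bf Step 3.} \emph{We have $n<s_0$.}

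On $[y,\infty)$, Lemma \ref{outer} applies to $u$ with $q=1-|u|^{2p}\geq0$. Put $Y_0=u''(y)$ and $\Gamma=-u'''(y)$. Part (i) of that lemma gives $\Gamma>0$.

Let $y+\tau$ be the first zero of $u''$ after $y$. On $[y,y+\tau]$ we have $u'u''\geq0$, so $u$ cannot vanish there, again by part (i). Thus $-1<u<0$ and $u''''=\beta u''-W'(u)\geq0$ on this interval. Hence $u''(y+s)\geq Y_0-\Gamma s$ for $0\leq s\leq\tau$, and $\tau\geq Y_0/\Gamma$. Integrating twice up to $s=Y_0/\Gamma$, we find
\begin{equation}\label{gamma}
n\geq\frac{Y_0^3}{3\Gamma^2}.
\end{equation}

Now let $U(t)=u(y-t)$, and let $T$ be the first positive zero of $U$. On $[0,T]$ we have $U''''\geq\beta U''$, with $U''(0)=Y_0>0$ and $U'''(0)=\Gamma>0$. Therefore $U'''\geq\Gamma$ there. With $Y_1=U''(T)$, this gives $Y_1\geq Y_0+\Gamma T$ and $n\leq Y_1T^2/2$. By \eqref{gamma},
$$
(Y_1-Y_0)^2Y_1\geq2\Gamma^2n\geq\tfrac23Y_0^3,
$$
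which forces $Y_1>\frac85Y_0$. If $n\geq s_0$, then \eqref{ratio} yields
$$
Y_1^2>\tfrac{64}{25}\cdot2W(n)\geq\tfrac{192}{25e^2}\cdot2W(1)>2W(1).
$$
This contradicts \eqref{bound}.
\end{proof}

\subsection{Uniqueness}

\begin{lemma}\label{compare}
If $u_1$ and $u_2$ are distinct humps, then $u_1(0)\neq u_2(0)$. If $1\leq u_1(0)<u_2(0)$, then $u_2'''(0)<u_1'''(0)$.
\end{lemma}
\begin{proof}
Define $\xi_i$ by $u_i(\xi_i)=s_0$. Let $T=\min\{\xi_1,\xi_2\}$ and $w(x)=u_2(\xi_2+x)-u_1(\xi_1+x)$. Then $w(0)=0$, and $w$ solves \eqref{lin} with $q$ an average of $W''$. Thus $q\geq0$ on $[0,\infty)$ and $q\leq0$ on $[-T,0]$.

If $w'(0)=0$, then $w\equiv0$ by Lemma \ref{outer}. This forces $\xi_1=\xi_2$ and $u_1=u_2$. So, after relabeling, $w'(0)<0$. By Lemmas \ref{outer} and \ref{inner}, $w$ is of type $-$ on $[-T,0]$. Since $(w'''-\beta w')'=-qw\geq0$ there, we obtain
$$
w>0,\qquad w'<0,\qquad w'''-\beta w'<0\qquad\mbox{at }x=-T.
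$$
If $T=\xi_2$, then $w'(-T)=-u_1'(\xi_1-\xi_2)\geq0$, a contradiction. Hence $\tau=\xi_2-\xi_1>0$, and $u_2(0)>u_2(\tau)>u_1(0)$. If moreover $u_1(0)\geq1$, then $(u_2'''-\beta u_2')'=-W'(u_2)>0$ on $[0,\tau]$. It follows that
$$
u_2'''(0)<(u_2'''-\beta u_2')(\tau)<u_1'''(0).\qedhere
$$
\end{proof}

\begin{theorem}\label{uniq}
Equation \eqref{ode} has exactly one even solution $\phi$ whose restriction to $[0,\infty)$ is a hump. The set of ground states is
$$
\Omega_\phi=\{e^{i\theta}\phi(\cdot-r);\ \theta,r\in\R\}.
$$
\end{theorem}
\begin{proof}
By the three preceding lemmas, $J$ has a unique minimizer $u_m$ on $\mathcal A_m$. By \eqref{bound}, \eqref{ode} and interpolation, the $u_m$ and their first four derivatives are uniformly bounded. So any sequence $u_{m_k}$ has a subsequence converging in $C^3_{loc}([0,\infty))$ to a solution $u$ of \eqref{ode}.

Suppose $m_k\to m<s_*$. Since $J(u_{m_k})\leq J(\frac{m_k}{m}u_m)\to J(u_m)$, Fatou's lemma shows that $u\in\mathcal A_m$ and that $u=u_m$. Thus $m\mapsto u_m'''(0)$ is continuous. It is positive at $m=1$, by Lemma \ref{outer}(i) with $q=1-|u_m|^{2p}$.

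We claim that it is negative for $m$ near $s_*$. Otherwise we would obtain a limit $u\leq s_*$ with
$$
u(0)=s_*,\quad u'(0)=u''(0)=0,\quad u'''(0)\geq0,\quad u''''(0)=-W'(s_*)>0,
$$
which is absurd. Hence $u_m'''(0)=0$ for some $m\in(1,s_*)$. The even extension $\phi$ of this $u_m$ solves \eqref{ode} on $\R$.

Every nontrivial $\Hh^2$ solution has supremum larger than $1$, as one sees by pairing the equation with the solution. So the first assertion follows from Lemma \ref{compare}.

Next let $f\in\Hh^2$ satisfy $\|f\|_{L^\infty}=m$. After a translation and a rotation, $f(0)=m$. Then the restrictions of $f$ and $f(-\cdot)$ to $[0,\infty)$ belong to $\mathcal A_m$. Therefore $G(f)\geq2J(u_m)=G(\phi)$, with equality only for $f\in\Omega_\phi$.

Finally, let $u$ be any nontrivial $\Hh^2$ solution of \eqref{soleq}. The function $t\mapsto G(tu)$, $t>0$, has a strict global maximum at $t=1$. Choosing $t=m/\|u\|_{L^\infty}$, we get $G(u)\geq G(tu)\geq G(\phi)$. Equality throughout holds only if $t=1$ and $u\in\Omega_\phi$.
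\end{proof}

\section{Spectral Analysis}\label{specsec}

From now on $\phi$ is the solution in Theorem \ref{uniq}, and $x_1>0$ is defined by $\phi(x_1)=s_0$. We put $q=W''(\phi)$ and $v=-\phi'$. Then $q\leq0$ on $[0,x_1]$ and $0\leq q\leq1$ on $[x_1,\infty)$. The function $v$ solves \eqref{lin}, and
$$
v(0)=v''(0)=0,\qquad v'(0)>0,\qquad v>0\ \mbox{ on }(0,x_1].
$$

\subsection{Factorization of $\Lum$ on the half-line}
Let $\SSS$ be the space of solutions of \eqref{lin} in $H^4(0,\infty)$. Note that $q\to1$ at infinity and that
$$
\lambda^4-\beta\lambda^2+1=(\lambda^2+a_\infty\lambda+1)(\lambda^2-a_\infty\lambda+1),\qquad a_\infty=\sqrt{\beta+2}.
$$
By the roughness of exponential dichotomies \cite{co}, $\SSS$ is two-dimensional, and its elements decay exponentially together with their first four derivatives. Moreover, as $x\to\infty$, the plane $\{(w,w',w'',w''')(x);\,w\in\SSS\}$ converges to the corresponding plane for $w''+a_\infty w'+w=0$.

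By Lemma \ref{outer}(i), the map $w\mapsto(w,w')(x)$ is a bijection from $\SSS$ to $\R^2$ for each $x\geq x_1$. Choose $z\in\SSS$ with $z(x_1)=0$ and $z'(x_1)=-1$. By Lemmas \ref{outer} and \ref{inner}, $z$ is of type $-$ on $[0,x_1]$. In particular, $z'\leq-1$ on $[0,x_1]$ and $z>0$ on $[0,x_1)$. The pair $v,z$ is a basis of $\SSS$. Define
$$
D=v'z-vz',\qquad D_1=v''z'-v'z''.
$$
Then $D(x_1)=v(x_1)>0$, so $D>0$ on $[x_1,\infty)$. The function $v'''z-vz'''-D_1-\beta D$ is constant by \eqref{lin}, and it vanishes at infinity. Hence
\begin{equation}\label{DD}
D''=\beta D+2D_1.
\end{equation}
Wherever $D\neq0$, set
$$
a=-D'/D,\qquad b=D_1/D,\qquad c=ab-b',\qquad B=\partial_x^2+a\partial_x+b.
$$
Then $Bw=0$ for $w\in\SSS$, and \eqref{DD} reads
\begin{equation}\label{ric1}
a'=a^2-\beta-2b.
\end{equation}
Differentiating $Bw=0$ once, and then once more, we find
\begin{equation}\label{ric2}
w'''-\beta w'=bw'+cw\quad(w\in\SSS),\qquad\qquad c'=b^2-q.
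\end{equation}
The convergence of the planes shows that $a,b,c$ have finite limits at infinity, with $a\to a_\infty$. For $x\geq x_1$, apply Lemma \ref{outer}(ii) to the element of $\SSS$ with $(w,w')(x)=(0,-1)$. This gives
\begin{equation}\label{ab}
a>0\quad\mbox{and}\quad b>0\qquad\mbox{on }[x_1,\infty).
\end{equation}

\begin{lemma}\label{signs}
Let $x_2$ be the first positive zero of $v'$. Then:
\begin{itemize}
\item[(i)] $D>0$ on $[0,\infty)$;
\item[(ii)] $v''\leq0$ on $[0,x_2]$;
\item[(iii)] $D_1>0$ on $[x_2,\infty)$.
\end{itemize}
\end{lemma}
\begin{proof}
We first observe that \emph{no nontrivial $w\in\SSS$ is of type $+$ at a point of $[0,x_1]$.} Otherwise $w$ would be of type $+$ at $x_1$. Then $Bw=0$ and \eqref{ab} would give $w(x_1)=w'(x_1)=0$, contrary to Lemma \ref{outer}.

(i) We have $D(0)=v'(0)z(0)>0$. Suppose that $D$ has a largest zero $x_0\in(0,x_1)$. Let $\lambda=v(x_0)/z(x_0)>0$ and $w=v-\lambda z$, so that $w(x_0)=w'(x_0)=0$. Since $(w/z)'=D/z^2>0$ on $(x_0,x_1)$, we have $w>0$ there, and so $w''(x_0)\geq0$. As $w$ is not of type $+$ at $x_0$, it must be of type $-$. Lemma \ref{inner} gives $w(0)\geq0$, whereas $w(0)=-\lambda z(0)<0$.

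(ii) On $[0,x_2]$ we have $v,v'\geq0$. At points of this interval with $x\geq x_1$, we get $v''=-av'-bv\leq0$. Suppose $v''>0$ at a point with $x<x_1$. Since $v''(0)=0$, there is an earlier point where $v''>0$ and $v'''>0$. Then $v$ is of type $+$ there, which is impossible.

(iii) By \eqref{ab} we may assume $x_2<x_1$. We claim that $v'\leq0$ on $[x_2,x_1]$. If not, there is a point of this interval where $v>0$, $v'=0$ and $v''\geq0$. There $v$ is of type $+$ or of type $-$. The first case has been excluded, and the second gives $v(0)>0$. This proves the claim.

Suppose now that $D_1$ has a largest zero $x_0\in[x_2,x_1)$. Let $\lambda=v'(x_0)/z'(x_0)\geq0$ and $w=v-\lambda z$. Then
$$
w'(x_0)=w''(x_0)=0,\qquad w(x_0)=-D(x_0)/z'(x_0)>0.
$$
Since $(w'/z')'=D_1/(z')^2>0$ on $(x_0,x_1)$, we have $w'<0$ there, and so $w'''(x_0)\leq0$. Thus $w$ is of type $-$ at $x_0$. Lemma \ref{inner} gives $w(0)>0$, whereas $w(0)=-\lambda z(0)\leq0$.
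\end{proof}

It follows that $a,b,c$ are defined and bounded on $[0,\infty)$, and that $\SSS$ is the solution space of $Bw=0$. For $x\geq0$ and $u\in H^2(x,\infty)$, put
$$
\QQ_x(u)=\int_x^\infty\big((u'')^2+\beta(u')^2+qu^2\big).
$$

\begin{lemma}\label{factor}
We have
\begin{equation}\label{fact}
\QQ_x(u)=\int_x^\infty(Bu)^2+\big(a(u')^2+2buu'+cu^2\big)(x).
\end{equation}
Moreover, $a(0)=0$ and $a\leq a_\infty$ on $[0,\infty)$.
\end{lemma}
\begin{proof}
By \eqref{ric1}, \eqref{ric2} and the definition of $c$,
$$
(Bu)^2-(u'')^2-\beta(u')^2-qu^2=\big(a(u')^2+2buu'+cu^2\big)',
$$
and \eqref{fact} follows by integration. Evaluating $Bv=0$ at the origin gives $a(0)=0$. Finally, let $u$ solve $u''+a_\infty u'+u=0$ with $u(x)=0$ and $u'(x)=1$. Since $q\leq1$,
$$
a(x)\leq\QQ_x(u)\leq\int_x^\infty\big((u'')^2+\beta(u')^2+u^2\big)=-u'(x)u''(x)=a_\infty.\qedhere
$$
\end{proof}

\subsection{The spectrum of $\mathcal L$}

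\begin{proposition}\label{pos}
If $u\in H^2$ and $u(0)=0$, then $\la\Lum u,u\ra\geq0$. Equality holds only if $u$ is a multiple of $\phi'$.
\end{proposition}
\begin{proof}
We have $\la\Lum u,u\ra=\QQ_0(u)+\QQ_0(u(-\cdot))$, and both terms are nonnegative by Lemma \ref{factor}. If they vanish, the restrictions of $u$ and $u(-\cdot)$ lie in $\SSS$ and vanish at $0$. Since $z(0)\neq0$, both are multiples of $v$. The continuity of $u'$ at $0$ then shows that $u$ is a multiple of $v$ on $\R$.
\end{proof}

\begin{theorem}\label{spec}
The operator $\Lum$ has exactly one negative eigenvalue, which is simple, and $\ker\Lum={\rm span}\{\phi'\}$. The operator $\Ldois$ is nonnegative, and $\ker\Ldois={\rm span}\{\phi\}$. Both have essential spectrum $[1,\infty)$.
\end{theorem}
\begin{proof}
The last assertion is Weyl's theorem. Since $\Lum\phi=-2p|\phi|^{2p}\phi$, we have $\la\Lum\phi,\phi\ra<0$. By Proposition \ref{pos}, the form is nonnegative on a hyperplane. So there is exactly one negative eigenvalue, counted with multiplicity.

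Write any $w\in H^2$ as $w=t\phi+u$ with $u(0)=0$. If $\Lum w=0$, then
$$
0\leq\la\Lum u,u\ra=t^2\la\Lum\phi,\phi\ra.
$$
Hence $t=0$, and $w$ is a multiple of $\phi'$. For arbitrary $w$, the identity $\Ldois\phi=0$ gives
$$
\la\Ldois w,w\ra=\la\Lum u,u\ra+2p\int_\R|\phi|^{2p}u^2dx.
$$
This is positive unless $u=0$, because the zeros of $\phi$ are isolated.
\end{proof}

In particular, $\Lum$ is invertible on even functions, and $\Lum^{-1}$ will denote this inverse.

\begin{corollary}\label{curve}
The even ground state of \eqref{soleq}, chosen positive at the origin, is a $C^1$ function of $(\alpha,\beta)\in(0,\infty)\times[0,\infty)$ with values in $H^4$. Denoting it by $\phi_\alpha$, we have
\begin{equation}\label{Ider}
I=(\Lum^{-1}\phi_\alpha,\phi_\alpha)_{L^2}=-\frac12\frac{d}{d\alpha}\|\phi_\alpha\|_{L^2}^2.
\end{equation}
\end{corollary}
\begin{proof}
The implicit function theorem gives a local $C^1$ family of even solutions through each ground state. The inequalities defining a hump persist under small even $H^4$ perturbations. So, by Theorem \ref{uniq}, the family consists of ground states. Differentiating \eqref{soleq} gives $\Lum\partial_\alpha\phi_\alpha=-\phi_\alpha$.
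\end{proof}

\section{Orbital stability}\label{stasec}

For $u\in\Hh^2$, let $d(u,\Omega_\phi)$ be the $\Hh^2$-distance from $u$ to the orbit $\Omega_\phi$.

\begin{definition}
The wave $e^{i\alpha t}\phi$ is \emph{orbitally stable} if for each $\varepsilon>0$ there is $\delta>0$ such that, whenever $\|u_0-\phi\|_{\Hh^2}<\delta$, the solution of \eqref{nls} with datum $u_0$ is defined for all $t\geq0$ and satisfies $d(u(t),\Omega_\phi)<\varepsilon$ for all $t\geq0$. If this fails, the wave is \emph{orbitally unstable}.
\end{definition}

\subsection{The sign of $I$}
Put $N_j=\|\phi^{(j)}\|_{L^2(\R)}^2$ and $\Lambda\phi=x\phi'+\phi/2$. Pairing \eqref{ode} with $\Lambda\phi$ and with $\phi$, we obtain
\begin{equation}\label{poh}
\frac{p}{2p+2}\int_\R|\phi|^{2p+2}dx=2N_2+\beta N_1,\qquad
N_0=\Big(3+\frac4p\Big)N_2+\Big(1+\frac2p\Big)\beta N_1.
\end{equation}
Also, since $\Lum\phi'=0$,
\begin{equation}\label{dil}
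\Lum(x\phi')=4\phi''''-2\beta\phi''.
\end{equation}
The next lemma is the key estimate.

\begin{lemma}\label{key}
We have
$$
(\Lum^{-1}\phi'''',\phi'''')_{L^2}<\frac{N_2}{2}+\frac{N_1}{4(\beta+2)}.
$$
\end{lemma}
\begin{proof}
On $[0,\infty)$ define
$$
\rho(x)=\frac1{D(x)}\int_x^\infty D,\qquad \sigma=a-\beta\rho,\qquad k=2v'+\sigma v.
$$
The function $\rho$ is bounded, because $a\to a_\infty>0$.

\smallskip
\noindent{\bf Step 1.} \emph{Reduction to the norm of $k$.}

From $\rho'=a\rho-1$ and \eqref{ric1} we get $\sigma'=a\sigma-2b$. Using $Bv=0$, we then obtain
\begin{equation}\label{kode}
k'-ak=4v''+\sigma v'.
\end{equation}
Differentiating once more,
$$
k''-(ak)'+bk=4v'''+\sigma Bv=4v'''.
$$
Consequently, $\int_0^\infty k\,Bu=4\int_0^\infty v'''u$ for every $u\in H^2(0,\infty)$ with $u(0)=u'(0)=0$.

Let $h=\Lum^{-1}v'''=-\Lum^{-1}\phi''''$ and $u=h-\frac{h(0)}{\phi(0)}\phi$. Both functions are even, and $u(0)=u'(0)=0$. Since $h-u$ is a multiple of $\phi$,
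$$
0\geq\QQ_0(h-u)=\int_0^\infty hv'''-2\int_0^\infty v'''u+\QQ_0(u).
$$
By \eqref{fact}, it follows that
\begin{equation}\label{dual}
\int_0^\infty hv'''\leq\frac12\int_0^\infty k\,Bu-\int_0^\infty(Bu)^2\leq\frac1{16}\int_0^\infty k^2.
\end{equation}

\smallskip
\noindent{\bf Step 2.} \emph{Pointwise bounds for $k$.}

Since $-D'/D\leq a_\infty$, we have $\rho\geq1/a_\infty$. Hence
$$
\sigma\leq a_\infty-\frac{\beta}{a_\infty}=\frac{2}{\sqrt{\beta+2}}=:\sigma_\infty\qquad\mbox{on }[0,\infty).
$$
By \eqref{DD},
$$
\sigma D=-D'-\beta\int_x^\infty D=2\int_x^\infty D_1.
$$
So $\sigma>0$ on $[x_2,\infty)$, by Lemma \ref{signs}(iii). On that interval, $k$ therefore lies between $2v'$ and $2v'+\sigma_\infty v$.

On $(0,x_2]$ we have $v>0$. Substituting $\sigma=(k-2v')/v$ in \eqref{kode} and using Lemma \ref{signs}(ii), we find
$$
\Big(\frac{kD}{v}\Big)'=\frac Dv\Big(4v''-\frac{2(v')^2}{v}\Big)\leq0.
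$$
Since $k(x_2)=\sigma(x_2)v(x_2)>0$, we conclude that $0<k\leq2v'+\sigma_\infty v$ on $(0,x_2]$.

In both regions, then,
$$
k^2\leq4(v')^2+(2v'+\sigma_\infty v)^2,
$$
and the inequality is strict on $(0,x_2)$. As $\int_0^\infty vv'=0$, this gives
$$
\int_0^\infty k^2<8\int_0^\infty(v')^2+\frac4{\beta+2}\int_0^\infty v^2.
$$
The lemma follows from \eqref{dual} and evenness.
\end{proof}

\begin{theorem}\label{massteo}
For all $p>0$ and $\beta\geq0$,
\begin{equation}\label{Ibound}
I<-\Big(\frac1{2p}-\frac14\Big)N_0.
\end{equation}
Equivalently, \eqref{massineq} holds for every $\alpha>0$.
\end{theorem}
\begin{proof}
Let $\kappa=1+2/p$. From $N_1^2\leq N_0N_2$ and \eqref{poh},
$$
N_1(N_1-\kappa\beta N_2)\leq(2\kappa+1)N_2^2<4\kappa^2N_2^2.
$$
This implies $N_1\leq\kappa(\beta+2)N_2$. By Lemma \ref{key},
\begin{equation}\label{key2}
(\Lum^{-1}\phi'''',\phi'''')_{L^2}<\Big(\frac34+\frac1{2p}\Big)N_2.
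\end{equation}
Let $Y=x\phi'+\phi/p$. By \eqref{dil} and \eqref{ode}, $\Lum Y=2\phi''''-2\phi$. Thus $\phi=\phi''''-\frac12\Lum Y$, and
\begin{align*}
I&=(\Lum^{-1}\phi'''',\phi'''')_{L^2}-\tfrac12(Y,\phi'''')_{L^2}-\tfrac12(Y,\phi)_{L^2}\\
&=(\Lum^{-1}\phi'''',\phi'''')_{L^2}-\Big(\frac34+\frac1{2p}\Big)N_2-\Big(\frac1{2p}-\frac14\Big)N_0.
\end{align*}
Now \eqref{key2} gives \eqref{Ibound}. Finally, \eqref{massineq} follows from \eqref{Ider}, since $\alpha I/\|\phi_\alpha\|_{L^2}^2$ is unchanged by the normalization.
\end{proof}

Powers $p>2$ are handled by the usual dilation argument.

\begin{lemma}\label{other}
We have $I>0$ in each of the following cases:
\begin{itemize}
\item[(i)] $p>4$, or $p=4$ and $\beta>0$;
\item[(ii)] $2<p<4$ and $(p-2)\beta^2\geq2p(4-p)(2p+3)$.
\end{itemize}
If $p<4$ and $\beta\geq0$ is sufficiently small, then $I<0$.
\end{lemma}
\begin{proof}
By \eqref{dil} and \eqref{poh},
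\begin{equation}\label{LL}
\la\Lum\Lambda\phi,\Lambda\phi\ra=2(4-p)N_2+(2-p)\beta N_1.
\end{equation}
This is negative in case (i). From $\la\Lum\phi',\phi'\ra=0$ and $|\phi|^{2p}<p+1$ we get $\beta N_2<p(2p+3)N_1$. So \eqref{LL} is also negative in case (ii).

Let $\chi=\Lum^{-1}\phi$. Then $\la\Lum\chi,\chi\ra=I$ and $\la\Lum\chi,\Lambda\phi\ra=(\phi,\Lambda\phi)_{L^2}=0$. If \eqref{LL} is negative and $I\leq0$, the form of $\Lum$ is nonpositive on the two-dimensional space spanned by $\chi$ and $\Lambda\phi$. That space contains a nonzero even function vanishing at $0$, which contradicts Proposition \ref{pos}.

For $\beta=0$, scaling gives $\|\phi_\alpha\|_{L^2}^2=C\alpha^{1/p-1/4}$, so $I<0$ when $p<4$. By Corollary \ref{curve}, this persists for small $\beta$.
\end{proof}

\subsection{The Lyapunov function}
Assume $I<0$. Following \cite{st,np}, define
$$
V(u)=G(u)-G(\phi)+|I|^{-1}\big(F(u)-F(\phi)\big)^2.
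$$

\begin{proposition}\label{lyap}
There are $c_0,\delta_0>0$ such that $V(u)\geq c_0\,d(u,\Omega_\phi)^2$ whenever $d(u,\Omega_\phi)\leq\delta_0$.
\end{proposition}
\begin{proof}
We have $V(\phi)=0$ and $V'(\phi)=0$. For $w=P+iR$ with $P,R\in H^2$,
$$
\la V''(\phi)w,w\ra=\la\Lum P,P\ra+2|I|^{-1}(P,\phi)_{L^2}^2+\la\Ldois R,R\ra.
$$
Let $\chi=\Lum^{-1}\phi$, and write $P=t\chi+P_0$ with $(P_0,\phi)_{L^2}=0$. The first two terms add up to $t^2|I|+\la\Lum P_0,P_0\ra$.

Since $I<0$, Proposition \ref{pos} shows that $\chi(0)\neq0$. Apply that proposition to $P_0-s\chi$, with $s=P_0(0)/\chi(0)$. We get $\la\Lum P_0,P_0\ra\geq s^2|I|$, and $\la\Lum P_0,P_0\ra=0$ only if $P_0$ is a multiple of $\phi'$. Together with Theorem \ref{spec}, this shows that $V''(\phi)$ is nonnegative, with kernel spanned by $\phi'$ and $i\phi$. It is a compact perturbation of a coercive form. Hence it is coercive on the $\Hh^2$-orthogonal complement of its kernel.

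If $d(u,\Omega_\phi)<\|\phi\|_{\Hh^2}$, the distance is attained. By the invariance of $V$, we may assume it is attained at $\phi$. Then $u-\phi$ is $\Hh^2$-orthogonal to $\phi'$ and $i\phi$, and Taylor's formula completes the proof.
\end{proof}

\subsection{Orbital stability in the energy space}
We now return to arbitrary frequencies.

\begin{theorem}\label{stateo}
Let $\beta=1$ and $\alpha>0$, and let $\phi_\alpha$ be the ground state of \eqref{soleq}.
\begin{itemize}
\item[(i)] If $0<p\leq2$, the wave $e^{i\alpha t}\phi_\alpha$ is orbitally stable in $\Hh^2$ for every $\alpha>0$.
\item[(ii)] If $2<p<4$, it is orbitally stable for all sufficiently large $\alpha$, and orbitally unstable for
$$
0<\alpha\leq\frac{p-2}{2p(4-p)(2p+3)}.
$$
\item[(iii)] If $p\geq4$, it is orbitally unstable for every $\alpha>0$.
\end{itemize}
If instead $\beta=0$, then for every $\alpha>0$ the wave is orbitally stable when $p<4$ and orbitally unstable when $p>4$.
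\end{theorem}
\begin{proof}
The normalization takes $(\alpha,1)$ to $(1,\alpha^{-1/2})$. By Theorem \ref{massteo} and Lemma \ref{other}, we have $I<0$ in all the cases where stability is claimed, and $I>0$ in all the cases where instability is claimed.

Suppose $I<0$, and let $0<\varepsilon\leq\delta_0$. If $u_0$ is close enough to $\phi$, then $d(u_0,\Omega_\phi)<\varepsilon$ and $V(u_0)<c_0\varepsilon^2$. Since $V$ is conserved, Proposition \ref{lyap} prevents the continuous function $d(u(t),\Omega_\phi)$ from reaching $\varepsilon$. The solution is therefore bounded in $\Hh^2$, and it is global by Theorem \ref{localteo}.

Suppose $I>0$. We restrict the flow to the invariant subspace of even functions, with the phase rotations as symmetry group. The instability theorem of Grillakis, Shatah and Strauss \cite[Section 4]{gss} gives instability modulo phase under the following hypotheses:
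\begin{itemize}
\item the Cauchy problem is locally well posed, with $E$ and $F$ conserved, and the symplectic operator (here multiplication by $-i$) is onto;
\item $\alpha\mapsto\phi_\alpha$ is a $C^1$ curve with $\frac{d}{d\alpha}F(\phi_\alpha)<0$;
\item $\mathcal L$ has exactly one negative eigenvalue, which is simple, its kernel is spanned by $i\phi$, and the rest of its spectrum is positive and bounded away from zero.
\end{itemize}
These hold by Theorems \ref{localteo} and \ref{spec} and Corollary \ref{curve}.

It remains to allow for translations. If $u$ is even and $\|u-e^{i\theta}\phi(\cdot-r)\|_{\Hh^2}<\varepsilon$, then $\|\phi(\cdot-r)-\phi(\cdot+r)\|_{\Hh^2}<2\varepsilon$. This forces $r\to0$ as $\varepsilon\to0$. So an even function close to $\Omega_\phi$ is close to $\{e^{i\theta}\phi;\,\theta\in\R\}$, and the wave is orbitally unstable.
\end{proof}

\begin{remark}
After normalization, the restriction of \eqref{solitary} to $[0,\infty)$ is a hump. By Theorem \ref{uniq}, the function \eqref{solitary} is therefore the ground state $\phi_{4/25}$. The main theorem of \cite{np} is the case $p=1$, $\alpha=4/25$ of Theorem \ref{stateo}(i).
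\end{remark}

\begin{remark}
For $2<p<4$, the computations in \cite{bmn,kprs} suggest that $I$ changes sign exactly once as $\alpha$ increases. Our estimates do not decide this.
\end{remark}

\end{document}
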